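\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{thmtools,thm-restate}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\rev}{\mathrm{rev}}

\title{A Short Proof that Dominant Schedules Exist}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jin, Purohit, Svitkina, Vee and Wang proved that every node-weighted directed acyclic graph has a dominant schedule: a topological order that can be run alongside any other, with suitable pauses, without ever using more memory. We prove their theorem in under a page. After possibly reversing the graph, its total weight is at most zero. Among the nonempty partial schedules of weight at most zero, take one with the lowest peak, breaking ties by weight. Moving it to the front of any schedule yields a dominating schedule, and induction does the rest. The proof also applies to submodular costs. A second short argument recovers the reduction from finding a dominant schedule to minimizing the peak, with at most $n-1$ oracle calls on $n$ nodes.
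\end{abstract}

\section{Introduction}

The memory needed by a computation depends on the order of its operations. In a basic model of this effect, the operations are the nodes of a directed acyclic graph (DAG). Each node has a weight, positive if it allocates memory and negative if it frees memory. A schedule is a topological order, and the memory in use at any time is the total weight of the nodes executed so far.

When the graph is one piece of a larger computation, a low peak is not enough. The schedule should also have low valleys, at which it can wait while other pieces run. Jin, Purohit, Svitkina, Vee and Wang~\cite{JPSVW} express both requirements through \emph{dominance}: $\sigma$ dominates $\tau$ if pauses can be inserted into the two schedules so that $\sigma$ never uses more memory than $\tau$. Their main theorem says that one schedule dominates all the others. It underlies their linearization technique and their algorithms for series-parallel graphs. This paper gives a simpler proof of that theorem.

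\subsection{Technical Overview and Contributions}

\paragraph{Existence.}
We prove the following statement directly from the definitions.

\begin{restatable}[Jin et al.]{theorem}{existence}\label{thm:main}
Every DAG with real node weights has a schedule that dominates all of its schedules.
\end{restatable}

The proof in~\cite{JPSVW}, which is the only earlier one we know, splits the graph at a minimum-weight cut and builds the schedule outward, treating the \emph{highest} peak on each side first. Its correctness rests on two lemmas that extend the prefix shared with a hypothetical counterexample. These use a lemma that locates the peak, together with a four-part Prefix Lemma proved by analyzing an algorithm that swaps and merges blocks of nodes. The argument also uses two definitions of dominance and a proof of their equivalence.

We start at an end of the schedule and treat the \emph{lowest} peak first. That is, we begin with the cheapest way to get back to memory zero or below. Any competitor must climb at least as high before it can go negative, and it can wait at that height while our whole prefix runs. One uncrossing step shows that having run this prefix early never costs memory later. Thus a single exchange (Lemma~\ref{lem:exchange}) replaces all the lemmas above, as well as the split at a minimum cut. It also extends the theorem to submodular costs (Remark~\ref{rem:submodular}).

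\paragraph{Computation.}
The original proof yields an algorithm that makes $O(n)$ calls to an oracle for minimizing the peak. So that this is not lost, Section~\ref{sec:oracle} gives a short derivation of such an algorithm. The proof of Theorem~\ref{thm:main} does not depend on that section.

\subsection{Related work}

Minimizing the peak in this model is the maximum cumulative cost problem of Abdel-Wahab and Kameda~\cite{AK78}, who also introduced a strict form of optimality and applied it to series-parallel orders~\cite{AK80}. One-sided versions of dominance appear in the work of Liu~\cite{Liu} and Kayaaslan et al.~\cite{KLMU}. The description of dominance by repeating entries (Lemma~\ref{lem:stretch}) is the relation used by Bodlaender and Kloks~\cite{BK}, who proved its basic properties. The existence part of the Merge Dominator Lemma of Bodlaender, Jaffke and Telle~\cite{BJT} is Theorem~\ref{thm:main} for two disjoint paths.

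Running first a set of nodes that pays for itself is a known idea when the objective is the peak alone. It appears in Tamaki's commitment technique for directed pathwidth~\cite{Tamaki}, in the positive minimal sets of Rafiey et al.~\cite{RKMR}, and in the decomposition into irreducible intervals of Gottschau et al.~\cite{GHKW}. The last two are the closest precedents for our choice of prefix. Uncrossing an order with a minimum cut is also standard~\cite{Nagamochi,KKT,KLMU}, and the reversal symmetry is used in~\cite{KLMU,JPSVW}. Our contribution is to observe that the prefix of lowest peak can be moved forward without loss in the sense of dominance, and that reversing as needed at \emph{every} step of the induction makes this the only case to consider.

\section{Model and Preliminaries}

Let $G=(V,E)$ be a DAG with $n$ nodes and weights $w_v\in\mathbb{R}$, and write $w(S)=\sum_{v\in S}w_v$. A \emph{cut} is a set $S\subseteq V$ that no edge enters from $V\setminus S$. If $S$ and $T$ are cuts, then so are $S\cap T$ and $S\cup T$, and
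\begin{equation}\label{eq:modular}
w(S\cap T)+w(S\cup T)=w(S)+w(T).
\end{equation}

A \emph{partial schedule} is a sequence $\tau=(\tau_1,\dots,\tau_\ell)$ of distinct nodes whose \emph{prefix sets} $T_k=\{\tau_1,\dots,\tau_k\}$, $0\le k\le\ell$, are all cuts. It is a \emph{schedule} if $\ell=n$. Its \emph{profile} is $(w(T_0),\dots,w(T_\ell))$, its \emph{weight} is $w(T_\ell)$, and its \emph{peak} is the largest entry of its profile. Peaks are nonnegative, since $T_0=\varnothing$. The prefix sets of $\alpha$ and $\pi$ are written $A_k$ and $P_k$.

For a cut $X$, let $\tau\cap X$ and $\tau\setminus X$ be the subsequences of $\tau$ inside and outside $X$. Then $\tau\cap X$ is a partial schedule whose prefix sets are, up to repetition, the sets $T_k\cap X$. If $\tau$ is a schedule and $\alpha$ is a partial schedule with node set $X$, then the concatenation $\alpha\circ(\tau\setminus X)$ is a schedule. Its prefix sets are, up to repetition, those of $\alpha$ followed by the sets $X\cup T_k$.

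\subsection{Dominance}

\begin{definition}[Dominance~\cite{JPSVW}]\label{def:dominance}
Let $a$ and $b$ be finite nonempty real sequences, with a pointer on the first entry of each. We say that $a$ \emph{dominates} $b$, and write $a\preceq b$, if both pointers can be brought to the last entries, advancing one pointer by one position at a time, so that the current entry of $a$ never exceeds the current entry of $b$. Schedules are compared by their profiles. A schedule is \emph{dominant} if it dominates every schedule of its graph.
\end{definition}

The next two lemmas are routine. A \emph{stretch} of a sequence is obtained by replacing each entry with one or more consecutive copies of it.

\begin{lemma}[Stretching]\label{lem:stretch}
We have $a\preceq b$ if and only if $a$ and $b$ have stretches $a^*$ and $b^*$ of equal length with $a^*\le b^*$ entrywise. Dominance is reflexive and transitive.
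\end{lemma}
\begin{proof}
The entries visited by the pointers form such stretches. Conversely, such stretches describe a valid movement, except that both pointers may advance at once, from $(i,j)$ to $(i+1,j+1)$. Route this step through $(i+1,j)$ if $a_{i+1}\le a_i$, and through $(i,j+1)$ otherwise.

Reflexivity is now clear. For transitivity, suppose $a^*\le b^*$ and $b^{**}\le c^*$. Duplicate positions in each comparison until every entry of $b$ has the same number of copies in both. Then $a^*\le b^*=b^{**}\le c^*$.
\end{proof}

We will display a pair of stretches as a table with two rows, in which a schedule that \emph{waits} repeats its current prefix set.\footnote{The second, algebraic definition in~\cite{JPSVW} asks that for each $i$ there be a $j$ such that the maximum and minimum of $a$ up to $i$, and from $i$ on, are at most the corresponding quantities for $b$ and $j$. This follows by taking any $j$ aligned with $i$ in the stretches, so our results hold under either definition.} Let $G^{\rev}$ be $G$ with all edges reversed and all weights negated.

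\begin{lemma}[Concatenation and reversal]\label{lem:basic}\leavevmode
\begin{enumerate}
\item[(a)] Let $X$ be a cut. If $\alpha\preceq\alpha'$ are schedules of $G[X]$ and $\beta\preceq\beta'$ are schedules of $G[V\setminus X]$, then $\alpha\circ\beta\preceq\alpha'\circ\beta'$ as schedules of $G$.
\item[(b)] Reading schedules backward is a dominance-preserving bijection between the schedules of $G$ and those of $G^{\rev}$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), add $w(X)$ to the stretches for $\beta,\beta'$ and append them to the stretches for $\alpha,\alpha'$. For (b), entry $k$ of the profile of the reverse of $\tau$ is $-w(V\setminus T_{n-k})=w(T_{n-k})-w(V)$. So every profile is reversed and shifted by the same constant, and we do the same to the stretches.
\end{proof}

\section{A Dominant Schedule Always Exists}\label{sec:existence}

This section proves the main theorem. We first choose a prefix under the assumption $w(V)\le0$, and then finish by reversal and induction.

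\existence*

\subsection{Choosing the Prefix}

A \emph{descent} is a nonempty partial schedule of weight at most $0$. If $V\ne\varnothing$ and $w(V)\le0$, then every schedule is a descent, so descents exist.

\begin{lemma}[The cheapest descent can go first]\label{lem:exchange}
Suppose $V\neq\varnothing$ and $w(V)\le0$. Let $\alpha$ be a descent of minimum peak and, subject to that, of minimum weight. Let $X$ be its node set. Then $\alpha\circ(\tau\setminus X)\preceq\tau$ for every schedule $\tau$.
\end{lemma}
\begin{proof}
Let $p$ be the peak of $\alpha$, and let $Y$ have minimum weight among the cuts contained in $X$. Each $A_k\cup Y$ is such a cut, so \eqref{eq:modular} gives $w(A_k\cap Y)\le w(A_k)\le p$. If $w(Y)<w(X)$, then $Y$ would be nonempty, and $\alpha\cap Y$ would be a lighter descent than $\alpha$ with peak at most $p$. Hence no cut contained in $X$ is lighter than $X$. In particular $w(X\cap T_k)\ge w(X)$, so \eqref{eq:modular} gives
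\begin{equation}\label{eq:union}
w(X\cup T_k)\le w(T_k)\qquad\text{for } 0\le k\le n.
\end{equation}

Since $\tau$ is a descent, there is a first index $j$ with $w(T_j)\ge p$. No shorter prefix of $\tau$ has negative weight, because it would be a descent with peak below $p$. Therefore
\begin{equation}\label{eq:climb}
0\le w(T_k)\le w(T_j)\qquad\text{for } 0\le k\le j.
\end{equation}

Align $\tau'=\alpha\circ(\tau\setminus X)$ with $\tau$ in three phases:
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c||c|c|c}
\tau' & \text{waits at }\varnothing & A_0,\dots,A_{|X|},\ \ X\cup T_0,\dots,X\cup T_j & X\cup T_j,\dots,X\cup T_n\\ \hline
\tau & T_0,\dots,T_j & \text{waits at }T_j & T_j,\dots,T_n
\end{array}
\]
The upper set is never heavier than the lower one. In the first phase this is \eqref{eq:climb}, and in the third it is \eqref{eq:union}. In the second phase we have $w(A_k)\le p\le w(T_j)$ for all $k$, and $w(X\cup T_k)\le w(T_k)\le w(T_j)$ for $k\le j$.
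\end{proof}

\subsection{Completing the Induction}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We use induction on $n$, the case $n=0$ being trivial. By Lemma~\ref{lem:basic}(b) we may replace $G$ with $G^{\rev}$, so assume $w(V)\le0$. Take $\alpha$ and $X$ from Lemma~\ref{lem:exchange}. Since $X\ne\varnothing$, the graph $G[V\setminus X]$ has a dominant schedule $\beta$ by induction. For every schedule $\tau$ of $G$, Lemmas~\ref{lem:basic}(a) and~\ref{lem:exchange} give
\[
\alpha\circ\beta\ \preceq\ \alpha\circ(\tau\setminus X)\ \preceq\ \tau .
\]
Thus $\alpha\circ\beta$ is dominant.
\end{proof}

\begin{remark}[Submodular costs]\label{rem:submodular}
Both uses of \eqref{eq:modular} need only the inequality ``$\le$''. So the theorem holds when $w$ is any submodular function on the cuts, normalized so that $w(\varnothing)=0$. In the induction, give $G[V\setminus X]$ the cost $S\mapsto w(X\cup S)-w(X)$, and give $G^{\rev}$ the cost $S\mapsto w(V\setminus S)-w(V)$. Both are again submodular and normalized.
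\end{remark}

\section{Finding a Dominant Schedule with an Oracle}\label{sec:oracle}

An oracle for minimizing the peak does not directly supply a cheapest descent, so for the algorithm we use a different recursion. An \emph{interval} of $G$ is a subgraph $G[T\setminus S]$, where $S\subsetneq T$ are cuts. A \emph{minimum cut} is a cut of minimum weight; one can be found by a maximum flow computation~\cite{Picard}.

\begin{theorem}\label{thm:oracle}
A dominant schedule of a DAG $G$ with $n\ge1$ nodes and $m$ edges can be found with at most $n-1$ calls to an oracle that returns a minimum-peak schedule of an interval of $G$, at most $n-1$ minimum cut computations on intervals, and $O(n(n+m))$ further time.
\end{theorem}

Call a cut $X$ \emph{safe} if every schedule is dominated by a schedule that has $X$ as a prefix set. We need two kinds of safe cuts. The first is from~\cite{JPSVW}, where it is derived from the Prefix Lemma; here we prove it directly.

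\begin{lemma}[Splitting at a minimum cut]\label{lem:mincut}
Every minimum cut $L$ is safe.
\end{lemma}
\begin{proof}
Let $\tau$ be a schedule, with its peak attained at $T_j$. By \eqref{eq:modular} and the minimality of $L$, both $T_k\cap L$ and $T_k\cup L$ have weight at most $w(T_k)\le w(T_j)$. So the following table shows that $\tau'=(\tau\cap L)\circ(\tau\setminus L)$ dominates $\tau$:
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c||c|c|c}
\tau' & T_0\cap L,\dots,T_j\cap L & T_j\cap L,\dots,L,\dots,T_j\cup L & T_j\cup L,\dots,T_n\cup L\\ \hline
\tau & T_0,\dots,T_j & \text{waits at }T_j & T_j,\dots,T_n
\end{array}
\]
In the second phase, $\tau'$ passes through $T_n\cap L=L=T_0\cup L$.
\end{proof}

\begin{lemma}[Splitting off one node]\label{lem:onenode}
Let $n\ge1$, and let $\pi$ be a schedule of minimum peak. If $V$ is a minimum cut, then $P_{n-1}$ is safe. If $\varnothing$ is a minimum cut, then $P_1$ is safe.
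\end{lemma}
\begin{proof}
The second claim is the first one applied to $G^{\rev}$, so suppose that $V$ is a minimum cut. Let $p$ be the peak of $\pi$. Given a schedule $\tau$, let $j$ be the first index with $w(T_j)\ge p$. Among the cuts contained in $T_j$, choose $Y$ of minimum weight and, subject to that, with the fewest nodes. Comparing $Y$ with $T_k\cup Y$ and with $Y\cap P_k$, we obtain from \eqref{eq:modular} that
\begin{align}
w(T_k\cap Y)&\le w(T_k) &&\text{for } k\le j,\label{eq:before}\\
w(Y\cup P_k)&\le w(P_k) &&\text{for all $k$, strictly unless } Y\subseteq P_k.\label{eq:after}
\end{align}
Align $\tau'=(\tau\cap Y)\circ(\pi\setminus Y)$ with $\tau$ as follows:
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c||c|c|c}
\tau' & T_0\cap Y,\dots,T_j\cap Y=Y & Y\cup P_0,\dots,Y\cup P_n=V & \text{waits at }V\\ \hline
\tau & T_0,\dots,T_j & \text{waits at }T_j & T_j,\dots,T_n
\end{array}
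\]
The first phase is valid by \eqref{eq:before}, the second by \eqref{eq:after} and $w(P_k)\le p\le w(T_j)$, and the third because $V$ is a minimum cut. Hence $\tau'\preceq\tau$.

If $Y\subseteq P_{n-1}$, then $P_{n-1}$ is a prefix set of $\tau'$, as required. Suppose not. Then $Y\neq\varnothing$, so $j>0$ and $p>0$. Now every prefix set of $\tau'$ has weight below $p$. This holds for $T_k\cap Y$ with $k<j$ by \eqref{eq:before}, for $Y\cup P_k$ with $k<n$ by the strict case of \eqref{eq:after}, and for $V$ because $w(V)\le w(\varnothing)<p$. This contradicts the choice of $\pi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:oracle}]
If $n=1$, return the only schedule. Otherwise proceed as follows.
\begin{enumerate}
\item Compute a minimum cut $L$. If $L\notin\{\varnothing,V\}$, set $X=L$.
\item If $L\in\{\varnothing,V\}$, obtain $\pi$ from the oracle. Set $X=P_{n-1}$ if $L=V$, and $X=P_1$ if $L=\varnothing$.
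\item Recursively schedule $G[X]$ and $G[V\setminus X]$, and concatenate the results.
\end{enumerate}
In every case $\varnothing\ne X\ne V$. By induction and Lemma~\ref{lem:basic}(a), the output dominates every schedule that has $X$ as a prefix set. By Lemmas~\ref{lem:mincut} and~\ref{lem:onenode}, $X$ is safe, so the output is dominant.

If $X$ is a cut of an interval $G[T\setminus S]$, then $S\cup X$ is a cut of $G$. Hence all subproblems are intervals. The recursion tree is binary with $n$ leaves, so it has $n-1$ internal nodes. Each uses one minimum cut computation, at most one oracle call, and $O(n+m)$ further time.
\end{proof}

Theorem~\ref{thm:oracle} implies the reduction for \emph{hereditary} classes in~\cite[Section~3.4]{JPSVW}. These are classes of DAGs with one source and one sink that are closed under two operations: restricting to a cut and attaching a new sink to the resulting sinks, and deleting a cut and attaching a new source to the resulting sources. To answer a query $G[T\setminus S]$, apply the first operation with $T$ unless $T=V$, and then the second with $S$ unless $S=\varnothing$. Give the new nodes weight $0$, so that peaks are unchanged. The resulting graph is in the class. It has at most $n$ nodes and $m$ edges, since each new node or edge replaces a deleted one. Any algorithm that minimizes the peak on the class therefore serves as the oracle.

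\begin{thebibliography}{99}

\bibitem{AK78}
H.~M. Abdel-Wahab and T.~Kameda.
Scheduling to minimize maximum cumulative cost subject to series-parallel precedence constraints.
\emph{Operations Research}, 26(1):141--158, 1978.

\bibitem{AK80}
H.~M. Abdel-Wahab and T.~Kameda.
On strictly optimal schedules for the cumulative cost-optimal scheduling problem.
\emph{Computing}, 24:61--86, 1980.

\bibitem{BJT}
H.~L. Bodlaender, L.~Jaffke, and J.~A. Telle.
Typical sequences revisited: computing width parameters of graphs.
arXiv:1905.03643, 2019.

\bibitem{BK}
H.~L. Bodlaender and T.~Kloks.
Efficient and constructive algorithms for the pathwidth and treewidth of graphs.
\emph{Journal of Algorithms}, 21(2):358--402, 1996.

\bibitem{GHKW}
M.~Gottschau, F.~Happach, M.~Kaiser, and C.~Waldmann.
Budget minimization with precedence constraints.
arXiv:1905.13740, 2019.

\bibitem{JPSVW}
C.~Jin, M.~Purohit, Z.~Svitkina, E.~Vee, and J.~R. Wang.
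New tools for peak memory scheduling.
arXiv:2312.13526, 2023.

\bibitem{KLMU}
E.~Kayaaslan, T.~Lambert, L.~Marchal, and B.~U\c{c}ar.
Scheduling series-parallel task graphs to minimize peak memory.
\emph{Theoretical Computer Science}, 707:1--23, 2018.

\bibitem{KKT}
K.~Kitsunai, Y.~Kobayashi, and H.~Tamaki.
On the pathwidth of almost semicomplete digraphs.
arXiv:1507.01934, 2015.

\bibitem{Liu}
J.~W.~H. Liu.
An application of generalized tree pebbling to sparse matrix factorization.
\emph{SIAM Journal on Algebraic and Discrete Methods}, 8(3):375--395, 1987.

\bibitem{Nagamochi}
H.~Nagamochi.
Linear layouts in submodular systems.
In \emph{Proceedings of ISAAC}, 2012.

\bibitem{Picard}
J.-C. Picard.
Maximal closure of a graph and applications to combinatorial problems.
\emph{Management Science}, 22(11):1268--1272, 1976.

\bibitem{RKMR}
A.~Rafiey, J.~Kinne, J.~Ma\v{n}uch, and A.~Rafiey.
Ordering with precedence constraints and budget minimization.
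arXiv:1507.04885, 2015.

\bibitem{Tamaki}
H.~Tamaki.
A polynomial time algorithm for bounded directed pathwidth.
In \emph{Proceedings of WG}, 2011.

\end{thebibliography}

\end{document}
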